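# A complete Krein correspondence for diffusion processes with an exit boundary and its applications to convergence of excursion point processes

Claude

*Autonomous unpublished manuscript*

The spectral measures of all generalized diffusion processes on a half-line with an exit boundary are characterized by an explicit series test of Wiener type. This answers a question of Kotani. Krein's correspondence extends to a homeomorphism between these diffusions and positive, generally unbounded, Hankel operators, and its topology is that of convergence of excursion point processes. Under Feller's boundary condition, once the interior diffusions converge and infinity is a natural boundary for their limit, convergence of the inverse local time at a single time implies the functional limit theorem.

## 1. Introduction

A diffusion process on $(0,\infty)$ with generator $\mathcal L_m=\frac{d}{dm}\frac{d}{dx}$ reaches the origin precisely when
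$$\int_{0+}x\,dm(x)<\infty. \tag{1.1}$$
The origin is then an exit boundary. A time-change of the Brownian excursion produces the *generalized excursion measure* $\boldsymbol n_m$ ([4, 21]). Yano [22] used this time-change to construct the Markov processes on $[0,\infty)$ subject to Feller's boundary condition. He proved invariance principles for them by showing that their excursion point processes converge.

If $dm$ is finite near the origin, the diffusion is completely described by the lifetime $\zeta$ of its excursions. One has
$$\boldsymbol n_m(\zeta>t)=\int_{[0,\infty)}e^{-t\lambda}\sigma_m(d\lambda), \tag{1.2}$$
where $\sigma_m$ is a spectral measure. If gaps in $dm$ and a finite right endpoint are allowed, then Krein's theorem ([7]) says that $m\mapsto\sigma_m$ is a bijection onto the measures that integrate $1/(1+\lambda)$. Knight [9] and Kotani and Watanabe [14] used it to solve the problem of Itô and McKean [6] on inverse local times. Kasahara [8] proved that the bijection is bicontinuous, which made it a basic tool for limit theorems.

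The theory under (1.1) alone has remained incomplete. Working with dual strings, Kotani [10, 11] proved that $m\mapsto\sigma_m$ is injective and that its range contains all measures of polynomial growth; see [16] for canonical systems. He obtained bicontinuity in the limit circle case [12] and under polynomial growth [13]. His most general existence and convergence result, Theorem 3 of [13], requires the integrals in (1.2) to be finite. They need not be: Eckhardt [3] showed that every discrete measure whose atoms $\lambda_i>0$ satisfy $\sum1/\lambda_i<\infty$ occurs, whatever its weights. In Sections 2 and 3 of [13], Kotani points out that the range has not been characterized, and that this obstructs a full continuity theorem.

In this paper we determine both the range and the topology. We then show that the diffusion and the inverse local time together determine Feller's boundary condition, and that their convergence controls the convergence of the Markov process.

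An example shows that the range cannot be described by growth. For $\gamma>0$, let $\sigma^{(\gamma)}$ spread the mass $\exp(2^k)$ uniformly over $[2^k,2^k+\exp(-k^\gamma)]$ for each $k\ge1$. The Laplace transform of $\sigma^{(\gamma)}$ is infinite for $t\le1$. Theorem 2.1 gives the following:

(i) *if $\gamma>1$, then $\sigma^{(\gamma)}$ is the spectral measure of exactly one generalized diffusion with an exit boundary;*

(ii) *if $\gamma\le1$, then it is the spectral measure of none.*

Our method is to regard $\boldsymbol n_m(\zeta>s+t)$ as the kernel of a quadratic form. The form makes sense even when the kernel is infinite, and we show that a measure is spectral exactly when its form is densely defined. In one direction, we obtain elements of the domain from Blaschke products. In the other, a first-moment bound for a birth-and-death chain shows that elements of the domain control $\int_0^xy\,dm(y)$ (Proposition 6.1). Kotani's uniqueness theorem is used and is not reproved.

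Section 2 contains the statements, and Section 3 collects facts about strings. Hankel forms are described in Section 4 and their convergence is studied in Section 5. Section 6 returns from forms to strings. Sections 7 and 8 treat the excursions and the Markov processes.

## 2. Main theorems

A *string* $m$ is a Radon measure $dm$, possibly zero, on an interval $(0,l)$, $0<l\le\infty$, which satisfies (1.1). Set
$$M(x)=\int_{(0,x]}y\,dm(y)\quad(x<l),\qquad M(x)=\infty\quad(x\ge l).$$
This identifies the set $\mathcal M$ of strings with the set of right-continuous non-decreasing functions $M:(0,\infty)\to[0,\infty]$ such that $M(0+)=0$. We write $m_n\to m$ if $M_n(x)\to M(x)$ at every continuity point of $M$. Let $\mathcal M_+$ be the class used in [22], in which $l=\infty$ and $dm$ has full support.

Let $m(x)$ be a right-continuous distribution function of $dm$, with $m(x)=\infty$ for $x\ge l$. The *dual string* is $m^*(y)=\inf\{x>0:m(x)>y\}$, $y\in\mathbb R$. The map $m\mapsto m^*$ identifies $\mathcal M$ with the strings of entrance type of [13], taken modulo translation. We denote by $\sigma_m$ the spectral measure of $m^*$ in the sense of [13]. It is a Radon measure on $[0,\infty)$.

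For a Radon measure $\sigma$ on $[0,\infty)$ and integers $k,d\ge0$, set $I_k=[2^k,2^{k+1})$ and
$$h_{k,d}(\sigma)=\min_Q\int_{I_k}Q(2^{-k}\lambda)^2\,\sigma(d\lambda),$$
where $Q$ runs over the real monic polynomials of degree $d$. Define
$$d_k(\sigma,\varepsilon)=\min\{d\ge0:h_{k,d}(\sigma)\le\exp(\varepsilon2^k)\}.$$
This is finite because $h_{k,d}(\sigma)\le4^{-d}\sigma(I_k)$. We introduce a condition on a measure $\sigma$ and its uniform version for a sequence $(\sigma_n)$:

(W) $\ \sum_{k}2^{-k}d_k(\sigma,\varepsilon)<\infty$ for every $\varepsilon>0$;

(UW) $\ \lim_{K\to\infty}\limsup_{n\to\infty}\sum_{k\ge K}2^{-k}d_k(\sigma_n,\varepsilon)=0$ for every $\varepsilon>0$.

Let $\mathcal H=L^2((0,\infty),e^{2t}dt)$, and for $f\in\mathcal H$ write $\hat f(\lambda)=\int_0^\infty e^{-\lambda t}f(t)\,dt$. Set
$$\mathcal E_\sigma[f]=\int|\hat f|^2d\sigma,\qquad\mathcal D_\sigma=\{f\in\mathcal H:\mathcal E_\sigma[f]<\infty\}.$$

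**Theorem 2.1 (The range).** *For a Radon measure $\sigma$ on $[0,\infty)$, the following are equivalent:*

(i) *$\sigma=\sigma_m$ for some, necessarily unique, $m\in\mathcal M$;*

(ii) *$\sigma$ satisfies* (W);

(iii) *$\mathcal D_\sigma$ is dense in $\mathcal H$.*

Let $S_tf=f(\cdot-t)1_{(t,\infty)}$. By a *Hankel form* we mean a closed non-negative form $\mathcal E$ with dense domain $\mathcal D\subset\mathcal H$ such that, for $t>0$ and $f,g\in\mathcal D$,
$$S_tf\in\mathcal D,\qquad\mathcal E[S_tf,g]=\mathcal E[f,S_tg],\qquad\mathcal E[S_tf]\le\mathcal E[f]. \tag{2.1}$$
We call the associated self-adjoint operator a *positive Hankel operator*. Every $\mathcal E_\sigma$ satisfies (2.1) and is closed by Fatou's lemma. By Theorem 2.1, $\mathcal E_{\sigma_m}$ is therefore a Hankel form. We denote its operator by $\Gamma_m$.

Let $\boldsymbol n$ be the Brownian excursion measure, normalized by $\boldsymbol n(\bar e>x)=1/x$, where $\bar e=\sup_te(t)$. Let $\tau_x$ be the hitting time of $x$, with $\tau_0=0$. Let $L(t,x)$ be the local time with respect to $2\,dx$. Following [4], we set
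$$A_m(t)=\int_{(0,l)}L(t,x)\,dm(x)\quad(t<\tau_l),\qquad A_m(t)=\infty\quad(t\ge\tau_l).$$
The time-changed excursion is $e_m=e\circ A_m^{-1}$, and its lifetime is $\zeta_m=\lim_{t\to\infty}A_m(t)$. Its law under $\boldsymbol n$ is $\boldsymbol n_m$. *Convergence in measure* will mean convergence in $\boldsymbol n$-measure on $\{\bar e>\varepsilon\}$ for every $\varepsilon>0$.

**Theorem 2.2 (The homeomorphism).** *The map $m\mapsto\Gamma_m$ is a bijection from $\mathcal M$ onto the set of positive Hankel operators. For $m_n,m\in\mathcal M$, the following are equivalent:*

(i) *$m_n\to m$;*

(ii) *$\sigma_{m_n}\to\sigma_m$ vaguely on $[0,\infty)$, and $(\sigma_{m_n})$ satisfies* (UW);

(iii) *$\Gamma_{m_n}\to\Gamma_m$ in the strong resolvent sense;*

(iv) *$\zeta_{m_n}\to\zeta_m$ in measure, as $[0,\infty]$-valued variables.*

*If $m\in\mathcal M_+$, these conditions imply*
$$\sup_t|A_{m_n}(t)-A_m(t)|+\sup_t|e_{m_n}(t)-e_m(t)|\to0\quad\text{in measure}. \tag{2.2}$$

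Along a subsequence, (2.2) holds almost surely at every point of a Brownian excursion point process. This is the mode of convergence used in [22].

**Corollary 2.3.** *The identity* (1.2) *holds in $[0,\infty]$ for all $m\in\mathcal M$ and $t>0$. Every completely monotone function $p$ on $(0,\infty)$ equals $\boldsymbol n_m(\zeta>\cdot)$ for exactly one $m\in\mathcal M$. If $\boldsymbol n_{m_n}(\zeta>t)\to p(t)$ for all $t>0$, then $m_n\to m$.*

Lifetime formulae of this type were obtained in [21] under a finiteness assumption. Given (1.2), the last two assertions can essentially also be read from Theorem 3 of [13]. They are the special case of our theorems in which $d_k=0$ for large $k$.

**Example 2.4.** The number $d_k(\sigma,\varepsilon)$ is at most the number of points of $\operatorname{supp}\sigma$ in $I_k$, so the measures of [3] satisfy (W). For $\sigma^{(\gamma)}$, put $\rho_k=2^{-k}\exp(-k^\gamma)$. The norms of the monic Legendre polynomials give
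$$(\rho_k/4)^{2d}\le\exp(-2^k)\,h_{k,d}(\sigma^{(\gamma)})\le\rho_k^{2d}.$$
For $\varepsilon<1$, the $k$th term in (W) is thus of order $1/(k+k^\gamma)$. This proves the claims of Section 1.

Now let $m\in\mathcal M_+$, and let $\boldsymbol Q^x_m$ be the law of the diffusion started at $x$ and absorbed at $0$. For a Radon measure $j$ on $(0,\infty)$ and constants $c,r\ge0$, set
$$\boldsymbol n_{m,j,c}=\int j(dx)\,\boldsymbol Q_m^x+c\,\boldsymbol n_m,\qquad\Phi(q)=rq+\boldsymbol n_{m,j,c}[1-e^{-q\zeta}].$$
We call $(j,c,r)$ *admissible* for $m$ if $\Phi$ is finite and unbounded on $(0,\infty)$. This is the condition for existence of the process $X_{m,j,c,r}$, started at $0$, under Feller's boundary condition
$$r\mathcal Lu(0)=\int\{u(x)-u(0)\}\,j(dx)+cu'(0);$$
see Theorem 2.1 and Lemma 3.4 of [22]. The process has excursion measure $\boldsymbol n_{m,j,c}$, and its inverse local time $\eta_{m,j,c,r}$ has Laplace exponent $\Phi$.

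**Theorem 2.5 (Feller's boundary condition).** *Let $m\in\mathcal M_+$.*

(a) *The law of $\eta_{m,j,c,r}(1)$ determines the admissible triplet $(j,c,r)$.*

(b) *Suppose that $M(\infty)=\infty$. Let $m_n\in\mathcal M_+$ with $\Gamma_{m_n}\to\Gamma_m$ in the strong resolvent sense, and let $(j_n,c_n,r_n)$ be admissible for $m_n$. Suppose that $\eta_{m_n,j_n,c_n,r_n}(1)$ converges in law to a $(0,\infty)$-valued variable. Then the limit has the law of $\eta_{m,j,c,r}(1)$ for a unique admissible $(j,c,r)$, and*
$$X_{m_n,j_n,c_n,r_n}\to X_{m,j,c,r}\qquad(J_1)\qquad\text{in law}.$$

**Remark 2.6.** Rogers [18] and Yamato [20] studied, under additional conditions, whether the law of a hitting time determines the initial law. The limit theorems of [15, 22, 23] assume convergence of the boundary data or of the excursion laws, whereas in (b) this is part of the conclusion. We do not characterize the exponents $\Phi$ that occur for a given $m$.

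## 3. Strings and their spectral measures

We use three known results.

(K1) The measure $\sigma_m$ determines $m$ ([10, 11]; Theorem 1 of [13]).

(K2) If $m_n\to m$, then $\sigma_{m_n}\to\sigma_m$ vaguely (Theorem 2 of [13]).

(K3) If $dm$ is finite near the origin, then (1.2) holds ([9, 14]).

In [13], the hypotheses of (K2) are that $m_n^*\to m^*$ at continuity points and that $\sup_n\int_{-\infty}^ym_n^*(z)\,dz\to0$ as $y\to-\infty$. To verify them, normalize $m_n(b)=m(b)=0$ at a continuity point $b<l$. Then $m_n(x)\to m(x)$ at continuity points, which gives the first hypothesis. The second follows from
$$\int_{-\infty}^ym_n^*(z)\,dz=\int_0^\infty(y-m_n(x))_+\,dx\le M_n(\delta)\qquad\text{for }y\le m_n(\delta).$$

For $0\le x<l$, let $\psi$ be the solution of
$$\psi(x,\lambda)=x-\lambda\int_{(0,x)}(x-y)\psi(y,\lambda)\,dm(y).$$
We have $\psi(x,\lambda)/x=\sum_{k\ge0}(-\lambda)^ku_k(x)$, where
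$$u_0=1,\qquad u_{k+1}(x)=\int_{(0,x)}(1-y/x)\,u_k(y)\,dM(y).$$
Each $u_k$ is continuous and non-decreasing on $[0,l)$, and $u_k(x)\le M(x-)^k/k!$ by induction. Also $u_1(x)=x^{-1}\int_0^xM(y)\,dy$. It is known (Section 2 of [3]) that
$$\psi(x,\lambda)=x\prod_i(1-\lambda/\mu_i),\qquad\mu_i>0,\qquad\sum_i1/\mu_i=u_1(x)\le M(x), \tag{3.1}$$
where the $\mu_i$ are the Dirichlet eigenvalues on $(0,x)$.

A string is *finite* if $l<\infty$ and $dm=\sum_{k=1}^Nw_k\delta_{x_k}$, where $w_k>0$ and $0=x_0<x_1<\dots<x_{N+1}=l$. Approximating $M$ by step functions shows that finite strings are dense in $\mathcal M$. Put $\Delta_k=x_{k+1}-x_k$. The dual of a finite string describes the birth-and-death chain $Y$ on $\{0,\dots,N\}$ with generator
$$\mathcal Av(k)=\frac1{\Delta_k}\Big\{\frac{v(k+1)-v(k)}{w_{k+1}}1_{\{k<N\}}-\frac{v(k)-v(k-1)}{w_k}1_{\{k>0\}}\Big\}.$$
Let $p_k(\lambda)$ be the slope of $\psi(\cdot,\lambda)$ on $(x_k,x_{k+1})$. Then $p_0=1$ and $\mathcal Ap=-\lambda p$ at every $k<N$. The spectral expansion of $Y$ reads
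$$\boldsymbol P_i(Y_t=k)=\Delta_k\int e^{-t\lambda}p_i(\lambda)p_k(\lambda)\,\sigma_m(d\lambda),\qquad t\ge0. \tag{3.2}$$
By Stieltjes' theorem (see [7]), every finitely supported measure on $[0,\infty)$ with an atom at $0$ is the spectral measure of a finite string.

**Lemma 3.1.** *Let $0<x<l$. If $m_n\to m$, then $\psi_n(x,\cdot)\to\psi(x,\cdot)$ locally uniformly. Moreover,*
$$\int\psi(x,\lambda)^2\,\sigma_m(d\lambda)\le x. \tag{3.3}$$

**Proof.** If $b<l$ is a continuity point of $M$, then $dM_n\to dM$ weakly on $[0,b]$. By induction on $k$, the coefficients $u_k$ converge pointwise on $[0,b]$, and hence uniformly by monotonicity. The factorial bound gives the first assertion.

For a finite string, $\psi(x,\cdot)=\sum a_kp_k$ with $0\le a_k\le\Delta_k$ and $\sum a_k=x$. By (3.2) with $t=0$, the integral in (3.3) equals $\sum a_k^2/\Delta_k\le x$. The general case follows by approximation, using (K2) and Fatou's lemma. □

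## 4. Representation of Hankel forms

The Laplace transform identifies $\mathcal H$ with the Hardy space $H^2$ of $\Pi=\{\operatorname{Re}\lambda>-1\}$. We use this identification in Sections 4 and 5. The shift $S_t$ becomes multiplication by $e^{-t\lambda}$. Each $F\in H^2$ is bounded on $[0,\infty)$ and tends to $0$ at $+\infty$. We refer to [5] for Hardy spaces.

For forms given by a finite kernel, the representation below goes back to Bernstein and Widder; see [19] for the closures of such forms. Here no kernel is assumed.

**Lemma 4.1.** *Every Hankel form $(\mathcal E,\mathcal D)$ equals $(\mathcal E_\sigma,\mathcal D_\sigma)$ for a unique Radon measure $\sigma$ on $[0,\infty)$.*

**Proof.** We give $\mathcal D$ the Hilbert norm $(\|F\|^2+\mathcal E[F])^{1/2}$. If a bounded sequence in $\mathcal D$ converges pointwise on $\Pi$, then its limit lies in $\mathcal D$ and the convergence is weak in $\mathcal D$. We use this fact repeatedly.

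1. Let $J$ be the canonical map from $\mathcal D$ into its Hausdorff completion under $\mathcal E$. By (2.1), the maps $JF\mapsto JS_tF$ extend to a semigroup of symmetric contractions. The semigroup is weakly continuous by the fact above, so it equals $e^{-t\Lambda}$ for a self-adjoint $\Lambda\ge0$. We claim that
$$hF\in\mathcal D\quad\text{and}\quad J(hF)=h(\Lambda)JF\qquad\text{for }h\in H^\infty(\Pi),\ F\in\mathcal D. \tag{4.1}$$
The class of $h$ for which (4.1) holds contains the linear combinations of the $e^{-t\lambda}$ and is closed under bounded pointwise limits. By discretizing the Laplace integral, it contains $\hat g$ whenever $\int e^t|g(t)|\,dt<\infty$.

For $h\in H^\infty$ and $0<\varepsilon<1$, the function $h(\lambda+\varepsilon)/(1+\varepsilon(\lambda+2))$ lies in the Hardy space $H^2$ of $\{\operatorname{Re}\lambda>-1-\varepsilon\}$. It is therefore such a $\hat g$. Letting $\varepsilon\to0$ proves (4.1).

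2. For $F\in H^2$, let $k_n^F$ be the outer function with boundary modulus $\min(1,n/|F|)$ and $k_n^F(0)>0$. Then $k_n^FF\in H^\infty$, and $k_n^F\to1$ boundedly and pointwise. In particular, $\mathcal D\cap H^\infty$ is dense in $H^2$.

Let $\rho_F$ be the spectral measure of $JF$ for $\Lambda$. If $F,G\in\mathcal D\cap H^\infty$, then $G(\Lambda)JF=J(FG)=F(\Lambda)JG$, and hence
$$|G|^2\rho_F=|F|^2\rho_G. \tag{4.2}$$
Applying this to $k_1^FF$ and $k_1^GG$ and cancelling the zero-free factors extends (4.2) to all $F,G\in\mathcal D$. Since $\mathcal D$ is dense, its elements have no common zero. Setting $\sigma=|G|^{-2}\rho_G$ on $\{G\ne0\}$ therefore defines a Radon measure on $[0,\infty)$ with $\rho_F=|F|^2\sigma$ for all $F\in\mathcal D$. Thus $\mathcal E=\mathcal E_\sigma$ on $\mathcal D$. The measure is unique because $\mathcal E[S_tF,F]$ is the Laplace transform of $|F|^2\sigma$.

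3. Let $G\in\mathcal D_\sigma$ and $\mathcal I=\{h\in H^\infty:hG\in\mathcal D\}$. By (4.1), $\mathcal I$ is an ideal. It is closed under bounded pointwise limits, because $\mathcal E[hG]\le\|h\|_\infty^2\mathcal E_\sigma[G]$ for $h\in\mathcal I$. By the Krein–Šmulian theorem it is weak-star closed.

If $F\in\mathcal D\cap H^\infty$, then the functions $(k_n^GG)F$ are bounded in $\mathcal D$, so $F\in\mathcal I$. A non-zero weak-star closed ideal of $H^\infty$ has the form $\Theta H^\infty$ with $\Theta$ inner ([5], Section II.7). Since $\mathcal D\cap H^\infty$ is dense in $H^2$, the function $\Theta$ is constant. Hence $1\in\mathcal I$, that is, $G\in\mathcal D$. □

## 5. Convergence of the Hankel forms

**Lemma 5.1.** *If $m_n\to m$, then $(\sigma_{m_n})$ satisfies* (UW). *In particular, every $\sigma_m$ satisfies* (W).

**Proof.** Fix $\varepsilon>0$ and $0<\theta<\varepsilon/20$. Choose $\delta>0$ such that $M_n(\delta)\le\theta$ for all large $n$. For such an $n$, write $P=\psi_n(\delta,\cdot)/\delta=\prod_i(1-\lambda/\mu_i)$. By (3.1) and (3.3),
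$$\sum_i1/\mu_i\le\theta,\qquad\int P^2d\sigma_{m_n}\le1/\delta.$$
Let $z_k$ be the number of the $\mu_i$ in $[2^{k-1},2^{k+2})$. Then $z_k\le2^{k+2}\theta$ and $\sum_k2^{-k}z_k\le8\theta$.

Let $\lambda\in I_k$. A factor of $P$ with $\mu_i<2^{k-1}$ has modulus at least $1$. A factor with $\mu_i\ge2^{k+2}$ is at least $e^{-2\lambda/\mu_i}$. Each remaining factor has modulus at least $\frac14|2^{-k}\lambda-2^{-k}\mu_i|$. Hence, for a monic $Q$ of degree $z_k$,
$$|P(\lambda)|\ge4^{-z_k}\exp(-2^{k+2}\theta)\,|Q(2^{-k}\lambda)|\qquad\text{on }I_k.$$
It follows that $h_{k,z_k}(\sigma_{m_n})\le\delta^{-1}\exp(20\theta\,2^k)$. Therefore $d_k(\sigma_{m_n},\varepsilon)\le z_k$ for $k\ge K$, where $K$ does not depend on $n$. The double limit in (UW) is thus at most $8\theta$, and $\theta$ is arbitrary. A constant sequence gives the last assertion. □

**Lemma 5.2.** *If $\sigma$ satisfies* (W), *then $\mathcal D_\sigma$ is dense. If $\sigma_n\to\sigma$ vaguely and* (UW) *holds, then:*

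(M1) *$\liminf\mathcal E_{\sigma_n}[F_n]\ge\mathcal E_\sigma[F]$ whenever $F_n\to F$ weakly;*

(M2) *for every $F$ there are $F_n\to F$ in norm with $\limsup\mathcal E_{\sigma_n}[F_n]\le\mathcal E_\sigma[F]$.*

**Proof.** Weak convergence in $H^2$ implies locally uniform convergence, so (M1) follows from Fatou's lemma.

Fix $\varepsilon>0$. Choose $K$ such that $\sum_{k\ge K}2^{-k}d_k(\sigma_n,\varepsilon)\le\varepsilon$ for all large $n$. For such an $n$ and each $k\ge K$, take a minimizing polynomial $Q_k$ of degree $d_k(\sigma_n,\varepsilon)$. We may assume that its roots lie in $[1,2]$, since moving a root to the nearest point of $[1,2]$ does not increase $|Q_k|$ there. Let $(\mu_i)$ list the zeros of all the polynomials $Q_k(2^{-k}\cdot)$, $k\ge K$, with multiplicity. Then $\sum1/\mu_i\le\varepsilon$, and
$$B_n^\varepsilon(\lambda)=e^{-\varepsilon(\lambda+1)}\prod_i\frac{\mu_i-\lambda}{\mu_i+2+\lambda}$$
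is an inner function on $\Pi$ with $B_n^\varepsilon(0)\ge e^{-3\varepsilon}$. For $k\ge K$ we have $|B_n^\varepsilon(\lambda)|\le e^{-\varepsilon\lambda}|Q_k(2^{-k}\lambda)|$ on $I_k$. Consequently
$$\int|B_n^\varepsilon|^2d\sigma_n\le\sigma_n([0,2^K))+\sum_{k\ge K}\exp(-\varepsilon2^k)\le C_\varepsilon, \tag{5.1}$$
where $C_\varepsilon$ does not depend on $n$. For $F\in H^2$ and $R>0$, we obtain
$$\mathcal E_{\sigma_n}[B_n^\varepsilon F]\le\int_{[0,R]}|F|^2d\sigma_n+C_\varepsilon\sup_{\lambda>R}|F(\lambda)|^2.$$
Letting $n\to\infty$ and then $R\to\infty$ gives $\limsup_n\mathcal E_{\sigma_n}[B_n^\varepsilon F]\le\mathcal E_\sigma[F]$.

If inner functions $B$ satisfy $B(0)\to1$, then $B\to1$ locally uniformly. In that case $BF\to F$ weakly, and also in norm because $\|BF\|=\|F\|$. Thus $\|B_n^\varepsilon F-F\|\to0$ as $\varepsilon\to0$, uniformly in $n$. Letting $\varepsilon=\varepsilon_n\to0$ slowly proves (M2).

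If $\sigma$ satisfies (W), take $\sigma_n=\sigma$. Then $B_n^\varepsilon F\in\mathcal D_\sigma$ for every $F\in H^2$ by (5.1), so $\mathcal D_\sigma$ is dense. □

By Mosco's theorem [17], densely defined closed forms satisfy (M1) and (M2) if and only if their operators converge in the strong resolvent sense.

## 6. Tightness of the strings

The following inequality leads back from the form to the string.

**Proposition 6.1.** *Let $m\in\mathcal M$, $f\in\mathcal D_{\sigma_m}$ and $M(x)>0$. Then*
$$|\hat f(0)|\le\sqrt{x\,\mathcal E_{\sigma_m}[f]}+\frac1{M(x)}\int_0^\infty t|f(t)|\,dt. \tag{6.1}$$

**Proof.** Suppose first that $m$ is finite, and start $Y$ at $0$. The function $v(i)=M(x_i)$ satisfies $v(0)=0$ and $v(i)-v(i-1)=x_iw_i$. Hence $\mathcal Av(i)=1$ for $i<N$, and $\mathcal Av(N)\le0$. It follows that the mean of $v(Y_t)$ is at most $t$.

Let $k\le N+1$ be the largest index with $x_k\le x$. By Markov's inequality, $\boldsymbol P_0(Y_t\ge k)\le t/M(x)$, both sides being zero if $k=N+1$. By (3.2), $\boldsymbol P_0(Y_t<k)=\int e^{-t\lambda}W\,d\sigma_m$, where $W=\sum_{i<k}\Delta_ip_i$ satisfies $\int W^2d\sigma_m=x_k$. Therefore
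$$\hat f(0)=\int\hat f\,W\,d\sigma_m+\int_0^\infty f(t)\,\boldsymbol P_0(Y_t\ge k)\,dt,$$
and the Cauchy–Schwarz inequality gives (6.1).

For general $m$, take finite strings $m_n\to m$. By (K2) and Lemmas 5.1 and 5.2, there are $f_n\to f$ as in (M2). Both $\hat f(0)$ and $\int t|f|\,dt$ are continuous on $\mathcal H$. Hence (6.1) passes to the limit at continuity points of $M$, and right-continuity gives it at all points. □

**Lemma 6.2.** *Suppose that for each $\varepsilon>0$ there are $f_n\in\mathcal H$ such that*
$$\hat f_n(0)\to1,\qquad\limsup_n\int_0^\infty t|f_n(t)|\,dt\le\varepsilon,\qquad\limsup_n\mathcal E_{\sigma_{m_n}}[f_n]<\infty.$$
*Then every subsequence of $(m_n)$ has a further subsequence that converges in $\mathcal M$.*

**Proof.** Choose $x>0$ with $x\limsup_n\mathcal E_{\sigma_{m_n}}[f_n]<1/4$. By (6.1), $\limsup_nM_n(x)\le2\varepsilon$. Every limit $M$ furnished by Helly's theorem therefore satisfies $M(0+)=0$. □

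**Proof of Theorem 2.1.** Lemmas 5.1 and 5.2 give (i)⇒(ii)⇒(iii). Assume (iii). By approximating $k1_{(0,1/k)}$, we find $f^{(k)}\in\mathcal D_\sigma$ with
$$\hat f^{(k)}(0)=1,\qquad\int_0^\infty t|f^{(k)}(t)|\,dt\le1/k. \tag{6.2}$$
Restrict $\sigma$ to $[0,n]$, move its mass to a finite grid, and add $\delta_0/n$. If the grids are fine enough, the resulting measures $\sigma_n$ converge vaguely to $\sigma$, and $\mathcal E_{\sigma_n}[f^{(k)}]\to\mathcal E_\sigma[f^{(k)}]$ for every $k$. By Stieltjes' theorem, $\sigma_n=\sigma_{m_n}$ for finite strings $m_n$. By Lemma 6.2, a subsequence converges to some $m\in\mathcal M$, and $\sigma_m=\sigma$ by (K2). Uniqueness is (K1). □

**Proof of Theorem 2.2, except for (iv) and (2.2).** The map $m\mapsto\Gamma_m$ is bijective by Lemma 4.1 and Theorem 2.1. The implication (i)⇒(ii) follows from (K2) and Lemma 5.1. The implication (ii)⇒(iii) follows from Lemma 5.2 and Mosco's theorem.

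Assume (iii). Choose $f^{(k)}\in\mathcal D_{\sigma_m}$ satisfying (6.2), and apply (M2) to each of them. This verifies the hypothesis of Lemma 6.2. If $m'$ is a subsequential limit of $(m_n)$, then $\Gamma_{m'}=\Gamma_m$ by the implication (i)⇒(iii). Hence $m'=m$, and (i) follows. □

## 7. Convergence of excursion point processes

We use the formula
$$\boldsymbol n[e^{-q\zeta_m}\mid\bar e=x]=\Big(\frac{x}{\psi(x,-q)}\Big)^21_{\{x<l\}},\qquad q>0. \tag{7.1}$$
Indeed, by Williams' decomposition (see [4]), the excursion given $\bar e=x$ consists of two independent three-dimensional Bessel processes run until they hit $x$. For such a process $R$, the Itô–Tanaka formula shows that $e^{-qA_m(t)}\psi(R_t,-q)/R_t$ is a bounded martingale up to that time. Its initial value is $1$.

**Completion of the proof of Theorem 2.2.** 1. Assume (i). We follow the argument of Fitzsimmons and Yano [4], using a first moment in place of their almost-sure estimate. Let $\delta<b<l$ be continuity points of $M$. For large $n$, on $\{\bar e<b\}$,
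$$\sup_t|A_{m_n}(t)-A_m(t)|\le\sup_t\Big|\int_{(\delta,b]}L(t,x)(dm_n-dm)\Big|+\int_{(0,\delta]}L(\infty,x)(dm_n+dm).$$
The first term tends to $0$ almost everywhere, because the functions $L(t,\cdot)$ form a compact subset of $C([\delta,b])$.

For the second term, apply (7.1) to the strings $1_{(0,\delta]}dm_n$ and $1_{(0,\delta]}dm$, and differentiate at $q=0$. This shows that its conditional mean given $\bar e$ is at most $2M_n(\delta)+2M(\delta)$. Letting $\delta\to0$ and $b\to l$, we conclude that $\sup_t|A_{m_n}-A_m|\to0$ in measure on $\{\bar e<l\}$.

For every string, $\psi(x,-1)/x\ge1+x^{-1}\int_0^xM(y)\,dy$. If $x>l$, then $\int_0^xM_n(y)\,dy\to\infty$. So (7.1) gives $\zeta_{m_n}\to\infty$ in measure on $\{\bar e>l\}$, which proves (iv).

If $m\in\mathcal M_+$, then $A_m$ is continuous and strictly increasing on $[0,\zeta(e)]$. Uniform convergence of the clocks then implies uniform convergence of their inverses, truncated at $\zeta(e)$. Since $e$ is uniformly continuous, (2.2) follows.

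2. Assume (iv), and let $4\delta<l$. For $2\delta<x<4\delta$ and $q=1$, the right-hand side of (7.1) is at most $(1+M_n(\delta)/2)^{-2}$ for $m_n$, and at least $e^{-2M(4\delta)}$ for $m$. Hence
$$\limsup_nM_n(\delta)\le2(e^{M(4\delta)}-1).$$
By Helly's theorem, every subsequence of $(m_n)$ has a further subsequence converging to some $m'\in\mathcal M$. Step 1 gives $\zeta_{m'}=\zeta_m$ almost everywhere. By (7.1), the two strings have the same $l$ and the same $\psi$. They then have the same $u_1$, so $m'=m$. □

**Proof of Corollary 2.3.** Write $p_m(t)=\int e^{-t\lambda}d\sigma_m$. Let $m^\delta$ be obtained by deleting the mass in $(0,\delta]$. As $\delta\to0$, we have $m^\delta\to m$ and $\zeta_{m^\delta}\uparrow\zeta_m$. By (K3), (K2) and Fatou's lemma,
$$\boldsymbol n(\zeta_m>t)=\lim_{\delta\to0}p_{m^\delta}(t)\ge p_m(t).$$
In the proof of Theorem 2.1, we may also require that $p_{m_n}(t)\to p_m(t)$. Along the subsequence found there, Theorem 2.2(iv) and (K3) give
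$$\boldsymbol n(\zeta_m>t)\le\liminf\boldsymbol n(\zeta_{m_n}>t)=p_m(t).$$
This proves (1.2).

By Bernstein's theorem, a completely monotone $p$ is the Laplace transform of a unique $\sigma$. We have $\sigma(I_k)\le p(\varepsilon/4)\exp(\varepsilon2^{k-1})$, so $d_k(\sigma,\varepsilon)=0$ for large $k$, and Theorem 2.1 applies. If $p_{m_n}\to p$ pointwise, the same bound gives (UW), and the continuity theorem for Laplace transforms gives vague convergence. Theorem 2.2 completes the proof. □

## 8. Convergence of the Markov process

Let $m\in\mathcal M_+$. We recall some standard facts ([6]). The function
$$g_q(x)=\boldsymbol Q_m^x[e^{-q\zeta}]=\psi(x,-q)\int_x^\infty\frac{dy}{\psi(y,-q)^2}$$
is convex and decreasing, with $g_q(0+)=1$. If $M(\infty)=\infty$, then $g_q(\infty)=0$ for $q>0$. The Green function $G_q(x,b)=\psi(x\wedge b,-q)\,g_q(x\vee b)$ is the Laplace transform of the transition density, and $G_0(x,b)=x\wedge b$.

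On $\{\bar e>x\}$, set $e_{m,x}=e_m(A_m(\tau_x)+\cdot)$. Put $\nu=c\delta_0+xj(dx)$. By Lemma 3.3 of [22],
$$\boldsymbol n_{m,j,c}=\int_{[0,\infty)}\nu(dx)\,\boldsymbol n(e_{m,x}\in\cdot\,;\ \bar e>x). \tag{8.1}$$
Thus $\Phi(q)=rq+\int x^{-1}(1-g_q(x))\,\nu(dx)$, where the integrand at $0$ is its monotone limit. Since $1-g_q$ is concave and increasing,
$$\int\frac{\nu(dx)}{x\vee b}\le\frac{\Phi(q)}{1-g_q(b)}\qquad(b,q>0). \tag{8.2}$$

**Proof of Theorem 2.5(a).** Fix $b>0$ and set
$$R(q)=cg_q(b)+\int G_q(x,b)\,j(dx),\qquad Z(q)=\psi(b,-q)\Phi(q)+R(q).$$
By (8.2), $R$ is the Laplace transform of a finite measure on $(0,\infty)$. We claim that $Z$ is a power series in $q$ with non-negative coefficients.

Put $Z_x(q)=\psi(b,-q)(1-g_q(x))+G_q(x,b)$. For $x\ge b$, this equals $\psi(b,-q)$. For $x<b$, it equals $v(0+)-v(x)$, where
$$v(x)=g_q(x)\psi(b,-q)-g_q(b)\psi(x,-q).$$
The Wronskian of $g_q$ and $\psi(\cdot,-q)$ is $1$, so
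$$v(x)=b-x+q\int_{(x,b)}(y-x)v(y)\,dm(y).$$
By iteration, the coefficients of $v(x)$ in $q$ are non-negative and non-increasing in $x$. Hence every $Z_x$ has non-negative coefficients. The claim follows from
$$Z(q)=rq\,\psi(b,-q)+\int Z_x(q)\,j(dx)+c\lim_{x\to0}\frac{Z_x(q)}x,$$
by the theorems of Tonelli and Vitali; the last term is omitted if $c=0$.

Consequently $Z$ is entire, and $|Z(q)|\le Z(|q|)=e^{o(|q|)}$ by (3.1).

Suppose that a second triplet has the same $\Phi$, and let $\tilde Z,\tilde R$ be its functions. Then $Z-\tilde Z=R-\tilde R$ on $\{\operatorname{Re}q\ge0\}$. An entire function of exponential type zero which is bounded on a line is constant ([2], Chapter 6). Since $R$ and $\tilde R$ vanish at $+\infty$, we obtain $R=\tilde R$. At $q=0$, this says that
$$c+\int(x\wedge b)\,j(dx)$$
is the same for both triplets, for every $b>0$. This determines $c$ and $j$, and then $\Phi$ determines $r$. □

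**Proof of Theorem 2.5(b).** By Theorem 2.2, $m_n\to m$ and (2.2) holds. Write $X_n$, $\boldsymbol N_n$, $\nu_n$ and $\Phi_n$ for the $n$th process, its excursion measure, its measure $\nu$ and its exponent. By hypothesis, $\Phi_n$ converges pointwise to a finite function $\Phi$ with $\Phi(0+)=0$ and $\Phi(\infty)=\infty$.

1. By Lemma 3.1 and dominated convergence, the functions $g_q$ for $m_n$ converge to that for $m$. By (8.2), the $\nu_n$ are locally bounded, and
$$\lim_{b\to\infty}\limsup_nj_n([b,\infty))\le\Phi(q)\qquad\text{for every }q>0.$$
Letting $q\to0$ shows that this limit is zero. We pass to a subsequence along which $\nu_n\to\nu=c\delta_0+xj(dx)$ vaguely on $[0,\infty)$, and put $\boldsymbol N=\boldsymbol n_{m,j,c}$.

2. Fix $\varepsilon>0$. Let $F$ be a bounded function of a path and its lifetime, continuous when paths are given the uniform norm. If $x_n\to x\ge0$, then $\tau_{x_n}\to\tau_x$ almost everywhere on $\{\bar e>x\}$. By (2.2),
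$$\boldsymbol n[F(e_{m_n,x_n});\ \bar e>x_n\vee\varepsilon]\to\boldsymbol n[F(e_{m,x});\ \bar e>x\vee\varepsilon].$$
The left-hand side is bounded by $\|F\|_\infty/(x_n\vee\varepsilon)$. Step 1 and (8.1) now give
$$\boldsymbol N_n[F;\ \bar e>\varepsilon]\to\boldsymbol N[F;\ \bar e>\varepsilon]. \tag{8.3}$$

3. Let $T=\zeta\wedge\inf\{t:e(t)>\varepsilon\}$. The Green function of $(0,\varepsilon)$ at $(x,y)$ is at most $y$, so $\boldsymbol Q^x_{m_n}[T]\le M_n(\varepsilon)$ for all $x$. By the Markov property,
$$\boldsymbol N_n[(T-t)_+]\le M_n(\varepsilon)\,\boldsymbol N_n(T>t)\qquad(t>0).$$
Taking $t=1$ gives $\boldsymbol N_n[T]\le2(1+M_n(\varepsilon))\Phi_n(1)$. Integrating in $t$ then gives
$$\boldsymbol N_n[\zeta^2;\ \bar e\le\varepsilon]\le\boldsymbol N_n[T^2]\le4M_n(\varepsilon)(1+M_n(\varepsilon))\Phi_n(1). \tag{8.4}$$
Set $\Psi_n^\varepsilon(q)=r_nq+\boldsymbol N_n[1-e^{-q\zeta};\ \bar e\le\varepsilon]$. By (8.3),
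$$\Psi_n^\varepsilon(q)\to\Psi^\varepsilon(q):=\Phi(q)-\boldsymbol N[1-e^{-q\zeta};\ \bar e>\varepsilon]. \tag{8.5}$$
Moreover,
$$|q^{-1}\Psi_n^\varepsilon(q)-\Psi_n^\varepsilon(1)|\le\tfrac12(q+1)\,\boldsymbol N_n[\zeta^2;\ \bar e\le\varepsilon].$$
By (8.4), it follows that $\Psi^\varepsilon(q)\to rq$ as $\varepsilon\to0$, for some $r\ge0$. Hence $\Phi(q)=rq+\boldsymbol N[1-e^{-q\zeta}]$, and $(j,c,r)$ is admissible. By (a), this triplet does not depend on the subsequence.

4. We finish by separating large and small excursions, as in [15]. Let $X=X_{m,j,c,r}$. Define $X_n^\varepsilon$ and $X^\varepsilon$ by setting the paths equal to zero during excursions of height at most $\varepsilon$. This changes each path by at most $\varepsilon$ uniformly. By Theorem 3.2 of [1], it suffices to prove that $X_n^\varepsilon\to X^\varepsilon$ in law for each $\varepsilon$.

Put $a_n=\boldsymbol N_n(\bar e>\varepsilon)$, which converges to $a=\boldsymbol N(\bar e>\varepsilon)$. The process $X_n^\varepsilon$ alternates between waiting periods at zero and excursions, all independent. The excursions have law $\boldsymbol N_n(\cdot\mid\bar e>\varepsilon)$, and the waiting times have Laplace transform $a_n/(a_n+\Psi_n^\varepsilon(q))$. If $a=0$, then $X^\varepsilon=0$ and the first waiting time tends to infinity in probability, which proves the claim.

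If $a>0$, then (8.3), (8.5) and Skorokhod's representation allow us to assume that all waiting times, excursions and lifetimes converge almost surely. The limiting waiting times are positive because $\Psi^\varepsilon(\infty)=\infty$. Take the piecewise linear time-change which sends the starting times of the excursions of $X^\varepsilon$ to those of $X_n^\varepsilon$. It converges locally uniformly to the identity, and under it $X_n^\varepsilon$ converges locally uniformly to $X^\varepsilon$. This is the required $J_1$-convergence. □
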